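\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\bB{\mathbb B}
\newcommand\bX{\mathbb X}
\newcommand\II{\mathbf 1}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cW{\mathcal W}
\newcommand\dd{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\La{\Lambda}
\newcommand\hmin{h^{(d,m)}_\lambda}
\newcommand\negl{\mathrm{negl}}
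\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\med{med}
\DeclareMathOperator\conv{conv}

\title[The support function on subspaces of any dimension]{The support function of the Poisson polytope\\on subspaces of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the convex hull of a homogeneous Poisson point process in the unit ball of~$\RR^d$, with $N$ points on average, and the minimum of its support function over the unit vectors of an $m$-dimensional subspace. Calka and Dadoun proved that this minimum has Gumbel fluctuations as $d\to\infty$ when $m$ is fixed and $\log d\ll\log N\ll d^{3/2-\gamma}$. We find the limit law for all $2\le m\le d$ and all $N\gg m$. It is Gumbel exactly when $N\gg(m\log\log m)^2$, Gaussian below this threshold, and a convolution of the two laws at the threshold. The case $m=d$ describes the Hausdorff distance between the polytope and the ball. We center at the median, which we locate in all regimes, and we give an explicit centering when $m$ is not too large.
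\end{abstract}
\maketitle

\section{Introduction}
How well does a random polytope fill a ball of high dimension? The answer depends on what is measured. The volume requires about $d^{d/2}$ points~\cite{BKT}, while the width in a fixed direction requires only superexponentially many~\cite{CD}. This paper is concerned with the worst direction among many. That quantity is governed by a random covering problem. It is well understood when the set to be covered has fixed dimension~\cite{Janson}, and much less so when the dimension grows.

Let $K^d_\lambda$ be the convex hull of a Poisson point process of intensity $\lambda=\lambda(d)$ in the unit ball~$\bB^d$. Write $\kappa_d$ for the volume of $\bB^d$ and $N:=\lambda\kappa_d$ for the mean number of points. For $m=m(d)$, set
\[
h(u):=\sup_{x\in K^d_\lambda}\langle u,x\rangle,\qquad \hmin:=\min_{u\in S}h(u),\qquad S:=\bS^{d-1}\cap\RR^m .
\]
When positive, $\hmin$ is the radius of the largest centered ball in the projection of $K^d_\lambda$ onto~$\RR^m$. In particular, $1-h^{(d,d)}_\lambda$ is the Hausdorff distance between $K^d_\lambda$ and~$\bB^d$.

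Calka and Dadoun~\cite[Theorem~3]{CD} obtained a Gumbel limit for $\hmin$ when $m$ is fixed, in three regimes within the range $\log d\ll\log N\ll d^{3/2-\gamma}$. They left open the case $m\to\infty$, and asked for which~$m$ the minimum stops being close to~$1$ when $\log N\gg d$. Our only assumption is
\begin{equation}\label{A}
2\le m\le d,\qquad d\to\infty,\qquad N/m\to\infty.\tag{A}
\end{equation}

For $\ph\in(0,\frac\pi2]$, let
\[
p(\ph):=\frac{\kappa_{d-1}}{\kappa_d}\int_0^\ph\sin^d\psi\,\dd\psi,\qquad a(\ph):=\frac{\tan\ph}{\sqrt d}.
\]
Thus $p(\ph)$ is the volume fraction of the cap $\{x\in\bB^d:x_1>\cos\ph\}$, and $a$ is the scale parameter of~\cite{CD}. We study $\hmin$ through the decreasing transform
\[
T:=N\,p\bigl(\arccos\hmin\bigr),
\]
with $T:=N/2$ if $\hmin\le0$. This is the mean number of points in the largest empty cap with axis in~$S$. Let $\ph_*$ be the unique solution of $Np(\ph)=(m-1)\log\frac1{a(\ph)}$, and put $L:=\log\frac1{a(\ph_*)}$. Under~\eqref{A} we have (Lemma~\ref{lem:cap})
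\begin{equation}\label{eq:L}
L\sim\tfrac12\log\Bigl(d\bigl((N/m)^{2/d}-1\bigr)\Bigr)\to\infty .
\end{equation}
We first locate the minimum.

\begin{theorem}[Asymptotic regimes]\label{thm:regimes}
Under~\eqref{A},
\[
T=(m-1)(L+\log L)+O_\PP(m).
\]
In particular, if $\frac1d\log N\to x\in[0,\infty]$, then in probability
\[
\left\{\begin{aligned}
\hmin&\sim\sqrt{\tfrac2d\log\tfrac Nm}&&\text{if }x=0,\\
\hmin&\to\sqrt{1-e^{-2x}}&&\text{if }0<x<\infty,\\
1-\hmin&\sim\tfrac12\bigl(\tfrac{\log N}N\bigr)^{2/(d+1)}&&\text{if }x=\infty.
\end{aligned}\right.
\]
\end{theorem}

So when $\log N\gg d$, the minimum stays close to~$1$ for every $m\le d$. The value of $m$ does affect the fluctuations, which are our main subject. Below, $G$ is a standard Gumbel variable, $\cN$ is an independent standard Gaussian variable, and $\med$ denotes the median.

\begin{theorem}[Distributional limit]\label{thm:main}
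Assume~\eqref{A}, and suppose that $\sigma:=(m-1)L/\sqrt N$ tends to $\sigma_\infty\in[0,\infty]$. Then
\[
\left\{\begin{aligned}
T-\med T&\Longrightarrow G-\med G&&\text{if }\sigma_\infty=0,\\
T-\med T&\Longrightarrow G+\sigma_\infty\cN-\med(G+\sigma_\infty\cN)&&\text{if }0<\sigma_\infty<\infty,\\
(T-\med T)/\sigma&\Longrightarrow\cN&&\text{if }\sigma_\infty=\infty.
\end{aligned}\right.
\]
Moreover, $\sigma_\infty=0$ if and only if $N\gg(m\log\log m)^2$.
\end{theorem}

To compare with~\cite{CD}, let $Y:=-\frac12\log(1-(\hmin)^2)$. By Lemma~\ref{lem:cap}, Theorem~\ref{thm:main} also holds with $(m-1)dL\,(\med Y-Y)$ in place of $T-\med T$. The Gumbel law therefore holds for \emph{every} $m\le d$ as soon as $N\gg(d\log\log d)^2$, with no upper bound on the intensity. The Gaussian term comes from the total number of points. Our last result replaces the median by a closed formula.

\begin{theorem}[Explicit centering]\label{thm:explicit}
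Assume~\eqref{A} and $m\ll L$. Then
\[
T-(m-1)\log\Bigl(\frac N2\bigl(1-(\hmin)^2\bigr)^{d/2}\Bigr)+\log\frac{(m-1)!}2\Longrightarrow G .
\]
\end{theorem}

This covers fixed $m$ whenever $N\to\infty$. It also covers $m\ll\log d$ when $\log N\asymp d$, and all $m\le d$ when $\log N\gg d^2$.

The first-order part of Theorem~\ref{thm:regimes} has close precedents. Bonnet and O'Reilly~\cite{BO} found the same three regimes for the facet heights of the convex hull of points on the sphere. For Gaussian points, the minimum of the support function is the optimal margin of the negative spherical perceptron, up to sign. Montanari, Zhong and Zhou~\cite{MZZ} determined its threshold to leading order for large negative margin. Bukh, Gao, Liu, Pikhurko and Sun~\cite{BGLPS} found the leading-order threshold for random coverings of high-dimensional tori by balls. The limit laws that we know of, such as~\cite{CD,Sonn}, rest on Janson's theorem~\cite{Janson} and concern a set of directions of fixed dimension.

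Like~\cite{CD}, we reduce to a covering of $S$ by random caps, but we do not use Janson's theorem. We let the caps arrive over time and follow the last holes, as one follows the late points of a random walk~\cite{Belius}. In high dimension a hole may have a complicated shape, and we do not know the expected number of holes to within a constant factor. We therefore avoid computing it. First, an interpolation inequality shows that distinct holes are far apart. Second, a stability argument for exponential weights, in the spirit of learning theory~\cite{BE}, shows that each of the last holes disappears at rate $1-o(1)$ whatever its shape. This produces the Gumbel term. Third, a martingale representation shows that the only other source of fluctuation is the number of caps. Theorem~\ref{thm:explicit} then follows by counting critical points, as is done in fixed dimension in~\cite{BW}.

Two questions remain open. We have no centering with error $o(1+\sigma)$ in closed form when $m\gtrsim L$. We also do not treat $N\asymp m$. Under the standing hypothesis $\liminf N/d>2$ of~\cite{CD}, this excludes only the case $N\asymp m\asymp d$, which corresponds to the negative perceptron at fixed density. See~\cite{AL,OAI} for recent work on the capacity and free energy of that model, and~\cite{DGHL} for fluctuations in symmetric variants.

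Section~\ref{sec:prelim} sets up the covering model. Sections~\ref{sec:location}, \ref{sec:fluct} and~\ref{sec:explicit} prove Theorems~\ref{thm:regimes}, \ref{thm:main} and~\ref{thm:explicit} respectively.

\medskip\noindent\textbf{Notation.}
Limits are taken as $d\to\infty$, and w.h.p.\ means with probability tending to~$1$. The letters $c,C$ denote positive absolute constants that may change from line to line. Distances on spheres are geodesic, and $B(u,\theta)$ is the closed ball of $S$ with center $u$ and radius~$\theta$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Reduction to a covering problem}
Let $\mu$ be the uniform probability measure on $\bS^{d+1}$. Its projection onto $\RR^d$ is uniform in~$\bB^d$. We may thus view $S$ as a subsphere of $\bS^{d+1}$ and write $h(u)=\max_i\langle x_i,u\rangle$ for $u\in S$, where $(x_i)$ is a Poisson process of intensity~$N\mu$. A spherical cap of radius $\ph$ has measure $p(\ph)$. For $0<y<N/2$, define $\ph_y$ by $Np(\ph_y)=y$. Then
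\begin{equation}\label{eq:cover}
T<y\iff\text{the open caps with centers $x_i$ and radius $\ph_y$ cover }S.
\end{equation}

\begin{lemma}[Measure of a cap]\label{lem:cap}
The function $p$ is log-concave. If $a=a(\ph)\to0$, then
\begin{equation}\label{eq:cap}
\frac{p'(\ph)}{p(\ph)}\sim d\cot\ph=\frac{\sqrt d}a,\qquad
p(\ph)\sim\frac{a\sin^d\ph}{\sqrt{2\pi}}=\frac a{\sqrt{2\pi}}\Bigl(1+\frac1{da^2}\Bigr)^{-d/2},
\end{equation}
and $p(\ph')\asymp p(\ph)$ implies $a(\ph')\sim a$. Under~\eqref{A}, the relation~\eqref{eq:L} holds, $L\ll\log\frac Nm$, and $\log\frac1{a(\ph_y)}=L+o(1)$ for $y\asymp mL$.
\end{lemma}
\begin{proof}
The primitive of a log-concave function is log-concave. The derivative of $\sin^{d+1}\psi/\cos\psi$ is $(d+1+\tan^2\psi)\sin^d\psi$, and $\tan^2\psi\le da^2$ on $(0,\ph)$. Together with $\kappa_{d-1}/\kappa_d\sim\sqrt{d/2\pi}$, this gives~\eqref{eq:cap}. Hence $\dd\log p/\dd\log a\sim d/(1+da^2)\to\infty$, which gives the claim on~$\ph'$.

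If $a(\ph_*)\ge c$ along a subsequence, then $\cos\ph_*=O(d^{-1/2})$ and $p(\ph_*)$ is bounded below. This contradicts $N\gg m$, so $L\to\infty$. With $\Phi(z):=\frac d2\log(1+e^{2z}/d)$, the definition of $L$ becomes
\[
\log(N/m)=\Phi(L)+L+\log L+O(1).
\]
Since $\Phi'(z)\ge\frac12\min(d,e^{2z})$, we get $\Phi^{-1}(\log\frac Nm)\sim L$, which is~\eqref{eq:L}, and $L\ll\log\frac Nm$.
\end{proof}

We now let the caps arrive over time. Fix radii $\ph=\ph(d)$ such that $a:=a(\ph)\to0$. Put $\La:=\log\frac1a$, and let $t$ be any sequence with $t\sim(m-1)\La$. A quantity is \emph{negligible}, written $\negl$, if it is $O(t^{-k})$ for every~$k$.

Let $\varpi$ be a probability measure on at most two radii $\ph'$, each with $p(\ph')\sim p(\ph)$. Two radii are needed only in Section~\ref{sec:radius}. On the space $\bX$ of open caps $(x,\ph')$, define
\[
\nu(\dd x,\dd\ph'):=\frac{\mu(\dd x)\,\varpi(\dd\ph')}{p(\ph')},\qquad q:=\frac1{\nu(\bX)}\sim p(\ph).
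\]
The set $\cC_u\subset\bX$ of caps containing a point $u$ has $\nu(\cC_u)=1$. Let caps arrive as a Poisson process $\eta$ of intensity $\nu\otimes\dd s$, with filtration~$(\cF_s)$, and let $\eta_s$ be the configuration at time~$s$. Set
\[
H_s(u):=\eta_s(\cC_u),\qquad U_s:=\{u\in S:H_s(u)=0\},\qquad\tau:=\inf\{s:U_s=\emptyset\}.
\]
By~\eqref{eq:cover}, $\PP(T<y)=\PP(\tau\le y)$ in the model with the single radius~$\ph_y$.

Passing to subsequences, we may assume that one of two cases holds throughout.
\begin{itemize}
\item[(I)] $1/a\le\log^2m$. Then $m\to\infty$, $t=m^{1+o(1)}$, $1/a=m^{o(1)}$ and $\log\frac1q\sim\frac1{2a^2}$.
\item[(II)] $1/a>\log^2m$. Then $e^{-c/a}$ is negligible.
\end{itemize}

\subsection{Caps containing several points}
\begin{lemma}[Two points]\label{lem:two}
If $u,v\in S$ are at distance $\theta$, then
\[
c\min(1,\theta/a)\le\nu(\cC_u\setminus\cC_v)\le C\theta/a,\qquad\nu(\cC_u\cap\cC_v)\le2e^{-c\theta^2/a^2}.
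\]
\end{lemma}
\begin{proof}
We may consider a single radius. By reflection, $\nu(\cC_u\cap\cC_v)$ is twice the probability that the center $x$ of a random cap of $\cC_u$ is closer to $v$ than to~$u$. Write $x=u\cos\psi+z\sin\psi$, where $z$ is uniform on $\bS^d$ and independent of $\psi\in(0,\ph)$. Then
\[
\nu(\cC_u\cap\cC_v)=\PP\bigl(|z_1|>\cot\psi\,\tan(\theta/2)\bigr).
\]
We have $\sqrt d\cot\psi\ge1/a$ and $\sqrt d\,\EE\cot\psi=p'(\ph)/(\sqrt d\,p(\ph))\sim1/a$. It remains to note that $\sqrt d\,z_1$ is sub-Gaussian, with a density that is bounded above, and bounded below near~$0$.
\end{proof}

Fix a constant $A\ge1$ such that $\nu(\cC_u\cap\cC_v)\le\frac18$ whenever $\dist(u,v)\ge Aa$, and put $b:=(A+1)a$. Call $u,v$ \emph{remote} if $\langle u,v\rangle\le a^3$ in case~(I), and if $\dist(u,v)>\sqrt a$ in case~(II). Let $\omega_k$ be the supremum of
\[
\mu\{x:\dist(x,u_i)<\ph'\text{ for all }i\le k\}\big/p(\ph')
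\]
over pairwise remote points $u_1,\dots,u_k$ and over radii with $q/2\le p(\ph')\le3q$.

\begin{lemma}[Several points]\label{lem:several}
\textup{(a)} If $u_1,\dots,u_k$ have mutual distances at least $\theta$, then $\nu(\bigcap_i\cC_{u_i})\le Cq^{-1}k^{-c\theta^2}$.

\textup{(b)} If $u,v$ are remote, then $\nu(\cC_u\cap\cC_v)\le q+o(q+1/t)$.

\textup{(c)} We have $\sum_{1\le j\le2t}j^2\omega_{2^j}\to0$ and $\sum_{0\le j\le2t}(j+1)^2\omega_{3\vee2^j}=o(q+1/t)$.
\end{lemma}
\begin{proof}
The center of a cap containing all the $u_i$ has a positive inner product with each of them. For a standard Gaussian vector $g$, Sudakov's inequality gives $\EE\max_i\langle g,u_i\rangle\ge c\theta\sqrt{\log k}$. By Gaussian concentration, $\PP(\max_i\langle g,u_i\rangle<0)\le k^{-c\theta^2}$ (see~\cite{Ver} for both facts). This proves~(a).

In case~(II), $\omega_2$ is negligible by Lemma~\ref{lem:two}, and (b), (c) follow. Consider case~(I), and let $r:=\cos\ph'\sim1/(a\sqrt d)$. By~\eqref{eq:cap}, the first coordinate of a uniform point of $\bS^{d+1}$, or of $\bS^d$, satisfies
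\[
\PP(\sqrt d\,x_1>y)\sim\frac{e^{-y^2/2}}{y\sqrt{2\pi}}\qquad\text{for }y\asymp1/a.
\]
Write the center of a random cap of $\cC_u$ as $x=u\cos\psi+z\sin\psi$. Then $\cos\psi\le3r$ except with probability~$o(q)$. In that case $\langle x,v\rangle>r$ forces a fixed coordinate of $z$ to exceed $r(1-3a^3)$, which has probability $(1+o(1))q$. This proves~(b).

A cap containing $k$ remote points satisfies $\langle x,\sum_iu_i\rangle>kr$, while $\|\sum_iu_i\|^2\le k+k^2a^3$. Hence $\omega_2\le q^{1-o(1)}$ and $\omega_3\le q^{2-o(1)}$. Also $\omega_k\le Cq^{-1}k^{-c}$, as in~(a). Splitting the sums at $j=C\log\frac1q$ proves~(c).
\end{proof}

\subsection{Poisson functionals}
We use three standard facts. Here $F$ is a bounded function of a Poisson process with finite intensity measure~$\alpha$, and $D_xF$ is the change in $F$ when a point $x$ is added.
\begin{itemize}
\item[(P1)] If $D_xF\le0$ and $\int(D_xF)^2\,\alpha(\dd x)\le v$ everywhere, then $\Var F\le v$ and $\PP(F\ge\EE F+y)\le e^{-y^2/2v}$ for $y>0$. See \cite[Chapter~18]{LP} and \cite[Proposition~3.1]{Wu}.
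\item[(P2)] If $\alpha=\alpha_0+\theta\alpha_1$ with $\alpha_1$ a finite signed measure, then $\frac{\dd}{\dd\theta}\EE F=\int\EE D_xF\,\alpha_1(\dd x)$. See \cite[Chapter~19]{LP}.
\item[(P3)] If $F$ is a function of $\eta$ on a bounded time interval, then $F=\EE F+\int\EE[D_{(x,s)}F\mid\cF_{s-}]\,\tilde\eta(\dd x,\dd s)$, where $\tilde\eta$ is the compensated process. See~\cite{LP11}.
\end{itemize}

\section{The location of the minimum}\label{sec:location}
\subsection{A net}
Let $\cW\subset S$ be a maximal set with mutual distances at least $a/\La$, and let $w(u)\in\cW$ be a nearest point to~$u$. By comparison of volumes, a ball of radius $\theta\ge a/\La$ contains at most $(3\theta\La/a)^{m-1}$ points of~$\cW$. Note that $(C\La)^m=e^{o(t)}$, so $|\cW|\le e^{t+o(t)}$.

\begin{lemma}[Net points near an uncovered point]\label{lem:net}
Uniformly in $w\in\cW$ and $s\le3t$,
\[
\EE\bigl[\La^{H_s(w)/2};\ U_s\cap B(w,a/\La)\ne\emptyset\bigr]\le e^{-s+o(t)}.
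\]
\end{lemma}
\begin{proof}
We use the double sampling argument of Vapnik and Chervonenkis~\cite{VC}. By Lemma~\ref{lem:two}, $\nu(\cC_w\setminus\cC_u)\le\gamma:=C/\La$ for all $u\in B(w,a/\La)$. Given $H_s(w)=k\ge1$, the $k$ caps containing $w$ are independent with law $\nu|_{\cC_w}$. Draw $k':=\lceil k/\gamma\rceil$ further such caps.

Suppose that some $u\in B(w,a/\La)$ lies in none of the first $k$ caps. By Markov's inequality, with conditional probability at least $\frac12$ it is missed by at most $4k$ of the others. Under a random permutation of the $k+k'$ caps, a given set of at most $5k$ of them contains the first $k$ with probability at most $(5\gamma)^k$. Whether a cap contains $u$ is decided by the sign of an affine function of $u\in\RR^m$. By Sauer's lemma, the number of sets to consider is therefore at most
\[
\sum_{i\le m}\binom{k+k'}i\le\gamma^{-m}(1+\gamma)^{k+k'}\le\gamma^{-m}e^{3k}.
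\]
So such a $u$ exists with probability at most $2\gamma^{-m}(C\gamma)^k$, and this also holds for $k=0$. The expectation in the statement is thus at most $2\gamma^{-m}\exp(-s+C\gamma\sqrt\La\,s)$.
\end{proof}

Summing over the net gives, for $\theta\ge a$ and $s\le3t$,
\begin{equation}\label{eq:union}
\PP\bigl(U_s\cap B(v,\theta)\ne\emptyset\bigr)\le(\theta/a)^{m-1}e^{-s+o(t)}.
\end{equation}

\subsection{The cover time}
In case~(I) we need a concentration estimate. Its proof adapts Talagrand's bound on the effect of one extra constraint in the perceptron model~\cite{Tal}. Let $F_s:=\log(1+k(U_s))$, where $k(U)$ is the largest size of a subset of $U$ with mutual distances at least~$a^4$.

\begin{lemma}[Concentration of the metric entropy]\label{lem:conc}
In case~\textup{(I)}, for $s\le2t$ and $y>0$,
\[
\Var F_s\le Cta^{-20},\qquad\PP(F_s\ge\EE F_s+y)\le e^{-ca^{20}y^2/t},\qquad\Bigl|\frac{\dd}{\dd s}\EE F_s\Bigr|\le Ca^{-20}.
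\]
\end{lemma}
\begin{proof}
Take $k=k(U_s)\ge1$ separated points of $U_s$, and let $k_x$ of them lie outside a new cap~$x$. Then
\[
0\le-D_xF_s\le\log\frac{1+k}{1+k_x},\qquad\int\Bigl(1-\frac{k_x}k\Bigr)\nu(\dd x)=1.
\]
If $|D_xF_s|>j$, then $k_x<e^{-j}k$ and $k>e^j-1$. Hence $\nu\{|D_xF_s|>j\}\le1/(1-e^{-j})$. If moreover $j\ge1$, the cap $x$ contains a uniform random subset of $\lfloor e^j/2\rfloor$ of the $k$ points with probability at least~$\frac12$. By Lemma~\ref{lem:several}(a), $\nu\{|D_xF_s|>j\}\le Cq^{-1}e^{-ca^8j}$.

Use the first bound for $j\le Ca^{-10}$ and the second for larger~$j$. This gives $\int(D_xF_s)^2\,\dd\nu\le Ca^{-20}$. Since $|D_xF_s|\le2(1-k_x/k)+(D_xF_s)^2$, the same bound holds for $\int|D_xF_s|\,\dd\nu$. Now apply (P1) and~(P2).
\end{proof}

\begin{proposition}[Location of the cover time]\label{pro:location}
We have $\tau/t\to1$ in probability. Moreover, for every large constant $C_0$,
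\[
\limsup\PP\bigl(\tau\le(m-1)(\La+\log\La-C_0)\bigr)\le Ce^{-C_0}.
\]
\end{proposition}
\begin{proof}
The upper bound on $\tau$ is~\eqref{eq:union} with $\theta=\pi$. For the lower bound, let $s:=(m-1)(\La+\log\La-C_0)$, and let $V$ be the normalized volume of~$U_s$. Then $\EE V=e^{-s}$, and $\EE V^2/(\EE V)^2$ is the mean of $\exp(s\nu(\cC_u\cap\cC_v))$ over a uniform $v\in S$. The distance $\theta$ between $u$ and $v$ has density at most $(m-1)\theta^{m-2}$. By Lemma~\ref{lem:two}, the range $\theta\le Aa$ contributes at most
\[
e^s\int_0^\infty e^{-cs\theta/a}(m-1)\theta^{m-2}\,\dd\theta\le e^s(Ca/\La)^{m-1}=(Ce^{-C_0})^{m-1}.
\]
The range $Aa\le\theta\le\sqrt a$ contributes at most $a^{(m-1)/2}e^{s/8}\to0$. The rest contributes at most $\exp(2se^{-c/a})$. In case~(II) this last term tends to~$1$, and $\PP(V>0)\ge(\EE V)^2/\EE V^2$ concludes the proof.

In case~(I) we combine the second moment with concentration, following Frieze~\cite{Frieze}. By the Paley--Zygmund inequality, $V\ge e^{-s}/2$ with probability at least $\frac18\exp(-2se^{-c/a})$. On this event $k(U_s)\ge Va^{-4(m-1)}\ge e^{2t}$. If $\EE F_s\le t$, Lemma~\ref{lem:conc} would bound the same probability by $\exp(-cta^{20})$, which is smaller. So $\EE F_s>t$, and Chebyshev's inequality gives $\PP(F_s=0)\le Ca^{-20}/t\to0$.
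\end{proof}

\subsection{Critical points}
Consider the projection of $K^d_\lambda$ onto~$\RR^m$. A direction $u\in S$ with $h(u)>0$ is \emph{critical of index} $m-k$ if the face with outer normal $u$ has $k$ vertices and contains $h(u)u$ in its relative interior. Almost surely, the critical points of index~$0$ are the positive local minima of~$h$ on~$S$. The \emph{level} of $u$ is $Np(\arccos h(u))$, so $T$ is the largest level. Set
\[
\cM(y):=\frac2{(m-1)!}\Bigl(\frac N2\sin^d\ph_y\Bigr)^{m-1}e^{-y}.
\]

\begin{lemma}[Mean number of critical points]\label{lem:critical}
The levels of the critical points of index~$0$ have intensity $\cM(y)\,\dd y$ on $(0,N/2)$. Under~\eqref{A} and for $y\asymp mL$, those of index~$1$ have intensity at most $(1+o(1))\,m^2y^{-1}\cM(y)\,\dd y$.
\end{lemma}
\begin{proof}
Let $\chi_j$ be the mean norm of a standard Gaussian vector in~$\RR^j$. Then $\chi_d\chi_{d+1}=d$. The mean absolute determinant of a $k\times k$ Gaussian matrix is $\chi_1\cdots\chi_k=2^{k/2}\Gamma(\frac{k+1}2)/\sqrt\pi$. A coordinate of a uniform point of $\bS^{d+1}$ has density $f_d(r)=\chi_{d+1}(1-r^2)^{(d-1)/2}/\sqrt{2\pi}$. With $r=\cos\ph_y$, we have $|\dd y|=Nf_d(r)\,\dd r$.

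For $z_1,\dots,z_k\in\RR^{k-1}$, let $\Theta_k$ be $(k-1)!$ times the volume of their convex hull if the hull contains~$0$, and let $\Theta_k=0$ otherwise. For points in general position, exactly two of the $2^k$ sign changes of the $z_i$ put $0$ in the hull. For these two, $\Theta_k=\sum_j|\det(z_i)_{i\ne j}|$.

By the Mecke formula and the affine Blaschke--Petkantschin formula~\cite[Section~7.2]{SW}, the intensity for index~$0$ in the variable $r$ is
\[
\frac{N^m}{m!}\,m\kappa_m\,f_d(r)^m\,e^{-y}\,\EE\Theta_m .
\]
Here the $z_i$ are projections of independent uniform points of $\sqrt{1-r^2}\,\bS^d$. Hence
\[
\EE\Theta_m=2^{1-m}m\,(1-r^2)^{(m-1)/2}\,\chi_1\cdots\chi_{m-1}/\chi_{d+1}^{m-1},
\]
and the intensity simplifies to $Nf_d(r)\cM(y)$.

For index~$1$, let $k:=m-1$. The projected points have density proportional to $(1-\|x\|^2)^{(d-m)/2}$. By the linear Blaschke--Petkantschin formula, $k$ of them, seen in their linear span, are distributed as projections onto $\RR^k$ of uniform points of $\bS^d$, biased by their absolute determinant. The intensity is therefore
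\[
\frac{N^k}{k!}\,k\kappa_k\,f_{d-1}(r)^k\,e^{-y}\,r\,\EE\Theta_k^2\,\frac{\chi_{d+1}^k}{\chi_1\cdots\chi_k},
\]
where the $z_i$ now come from $\sqrt{1-r^2}\,\bS^{d-1}$. By the Cauchy--Schwarz inequality,
\[
\EE\Theta_k^2\le2^{1-k}k^2(k-1)!\,\bigl((1-r^2)/d\bigr)^{k-1}.
\]
Since $k\kappa_k\,(k-1)!=(2\pi)^{k/2}\chi_1\cdots\chi_k$, the intensity is at most $k^2\cM(y)\,rd/(1-r^2)$. Finally, \eqref{eq:cap} gives $Nf_d(r)\sim y\,rd/(1-r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regimes}]
By Proposition~\ref{pro:location} and Lemma~\ref{lem:cap}, $T\le2(m-1)L$ w.h.p., and $T$ satisfies the stated lower bound. For $y\asymp mL$, \eqref{eq:cap} gives
\begin{equation}\label{eq:logM}
\log\cM(y)=(m-1)(L+\log L)-y+O(m).
\end{equation}
The global minimum is a local minimum, so integrating $\cM$ up to $2(m-1)L$ yields the upper bound.

By~\eqref{eq:cap} again, $-\frac d2\log(1-(\hmin)^2)=\log\frac Nm+O_\PP(L)\sim\log\frac Nm$. This settles the cases $x<\infty$. If $x=\infty$, then $(1-(\hmin)^2)^{(d+1)/2}\sim\sqrt{2\pi d}\,T/N$, and $T=d^{O(1)}\log N$ w.h.p.\ by~\eqref{eq:L}.
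\end{proof}

\section{The fluctuations of the minimum}\label{sec:fluct}
We return to the covering model. Put
\[
t_0:=t-2t^{2/3},\qquad t_1:=t-t^{2/3},\qquad t_2:=t+t^{2/3},\qquad\bar\tau:=(\tau\vee t_1)\wedge t_2 .
\]
Until the end of Section~\ref{sec:radius}, $\sigma^2$ stands for~$tq$. We assume throughout that
\begin{equation}\label{S}
\PP(\tau\le t_2)\ge\tfrac12,\tag{S}
\end{equation}
and at times we use the stronger condition
\begin{equation}\label{S'}
\PP\bigl(|\tau-t|\le t^{3/5}\bigr)\to1.\tag{S$'$}
\end{equation}
A process $\eta'$ \emph{branches from $\eta$ at time $s$} if it equals $\eta$ up to time $s$ and is an independent copy afterwards. Primes denote the objects attached to~$\eta'$.

\subsection{Separation of the holes}
Call a time $s\in[t_0,t_2+1]$ \emph{regular} if the following two conditions on $\eta_s$ hold.
\begin{itemize}
\item[(R1)] $H_s(w(u))\le2t/\log\La$ for every $u\in U_s$.
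\item[(R2)] No $w,w'\in\cW$ with $Aa\le\dist(w,w')\le2\sqrt a$ satisfy $H_s(w)\vee H_s(w')\le t/100$.
\end{itemize}
By Lemma~\ref{lem:net} and Markov's inequality, (R1) fails with probability at most $e^{-t+o(t)}$. In (R2) there are at most $e^{3t/2+o(t)}$ pairs. For each of them, $\eta_s(\cC_w)+\eta_s(\cC_{w'}\setminus\cC_w)$ is Poisson with mean at least $15s/8$. By the Chernoff bound, (R2) fails with probability at most~$e^{-t/4}$. The same argument applies with $H'_s(w')$ in place of $H_s(w')$, for any branching time.

So a given time is regular up to a negligible probability. At a regular time, two points of $U_s$ are at distance at most $b$ or more than~$\sqrt a$. The next result widens this gap, and also allows two branches.

\begin{proposition}[Separation]\label{pro:sep}
Let $\eta'$ branch from $\eta$ at time~$s$. Outside an event whose probability is negligible uniformly in~$s$, any two points of $U_{t_0}\cup U'_{t_0}$ are within distance $b$ or are remote.
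\end{proposition}
\begin{proof}
Distances in $(b,\sqrt a]$ were excluded above, which settles case~(II). In case~(I), call $(u,u')\in U_{t_0}\times U'_{t_0}$ \emph{bad} if $\dist(u,u')\ge\sqrt a$ and $\langle u,u'\rangle\ge a^3$. Let $\phi(s)$ be the probability that a bad pair exists. It suffices to bound $\phi$ on $[0,t_0]$, since $s=t_0$ also covers pairs within one set.

We start with $s=0$. By~\eqref{S}, $F_{t_2}=0$ with probability at least~$\frac12$. Lemma~\ref{lem:conc} then gives $\EE F_{t_2}\le C\sqrt t\,a^{-10}$, hence $\EE F_{t_0}\le Ct^{2/3}a^{-20}\ll ma^7$, and finally $\PP(F_{t_0}>ma^7)\le\exp(-ma^{35})$. Outside this event and its primed version, each of the two sets is covered by $\exp(ma^7)$ balls of radius~$a^4$. A bad pair yields two centers with inner product at least $a^3/2$. The sets are independent and rotation invariant in law, so we may apply a uniform rotation to one of them. This gives
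\[
\phi(0)\le2\exp(-ma^{35})+\exp(2ma^7-ma^6/8)\le\exp(-ma^{36}).
\]

Next we interpolate, as in the proof of Slepian's inequality. At time $t_0$, the caps common to both processes have intensity $s\nu$, and the caps private to each have intensity $(t_0-s)\nu$. Let $I$ be the indicator that a bad pair exists. Let $I^1_x$, $I^2_x$, $I^{12}_x$ be its values after adding a cap $x$ to the first process, to the second, and to both. By~(P2),
\[
\phi'(s)=\EE\int\bigl(I^{12}_x-I^1_x-I^2_x+I\bigr)\,\nu(\dd x).
\]
The integrand is at most $1$, and it vanishes if $I=0$. If $I=1$, fix a bad pair $(u,u')$. For $x\notin\cC_u$ we have $I^1_x=1$, so the integrand equals $I^{12}_x-I^2_x\le0$. The same holds for $x\notin\cC_{u'}$. By Lemma~\ref{lem:two}, $\phi'\le2e^{-c/a}\phi$. Thus $\phi(s)\le\exp(2te^{-c/a}-ma^{36})$, which is negligible.
\end{proof}

Let $\cG\in\cF_{t_0}$ be the event that the conclusion of Proposition~\ref{pro:sep} holds for $U_{t_0}$ alone. On $\cG$ for $s\ge t_0$, and also at any regular time $s$, being within distance $b$ is an equivalence relation on~$U_s$. We call its classes \emph{holes}; they need not be connected. Their number is
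\[
Z_s:=\text{the largest size of a subset of $U_s$ with mutual distances greater than }\sqrt a .
\]
We take this as the definition of $Z_s$ in all cases. It is nonincreasing in $s$, and $Z_s\le e^t$. For a nonempty set $Q\subset S$, let $R(Q):=\bigcap_{u\in Q}\cC_u$ be the set of caps containing~$Q$. Put $R_s:=R(U_s)$ if $U_s\ne\emptyset$, and $R_s:=\emptyset$ otherwise.

\subsection{The lifetime of a hole}
Let $t_0\le s<s'\le t_2+1$ and $\ell:=s'-s$. If $s$ is regular, choose a point $o_Q$ in each hole $Q$ of $U_s$, as a measurable function of~$\eta_s$. Using extra randomness, draw a \emph{marker} $w_Q\in\cW\cap B(o_Q,2b)$ with probabilities proportional to $e^{-H_s(w)}$. Set
\[
J(w):=H_{s'}(w)-H_s(w),\qquad J_Q:=J(w_Q).
\]
Given $\cF_s$ and the markers, $J_Q$ is Poisson with mean~$\ell$. In particular $J_Q<\ell/2$ with probability at most~$e^{-c\ell}$. Say that $Q$ \emph{survives} if it meets~$U_{s'}$. The next lemma shows that the marker of a surviving hole is rarely hit.

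\begin{lemma}[Markers of surviving holes]\label{lem:marker}
There is a sequence $\eps\to0$ such that, for all $k\ge1$ and $j>0$,
\[
\PP\bigl(Z_{s'}\le k,\ J_Q\ge j\text{ for some surviving }Q\bigr)\le2k\,\frac{e^{\eps\ell}-1}{2^j-1}\,\PP(1\le Z_{s'}\le k)+\negl .
\]
For $j=\ell/2$, the factor in front of the probability can be replaced by $Cke^{-c\ell}$.
\end{lemma}
\begin{proof}
We may restrict to the event that $s$ and $s'$ are regular. Condition on $\eta_{s'}$, and take a point $o$ in a hole of~$U_{s'}$. Let $\langle\cdot\rangle$ denote the average over $\cW\cap B(o,3b)$ with weights $e^{-H_{s'}(w)}$. This set has $e^{o(t)}$ points. By~(R1), the point $w(o)$ has weight $e^{-o(t)}$. By~(R2), every point outside $B(o,b)$ has weight at most $e^{-t/100}$. Hence $B(o,b)$ carries at least half of the total weight, and $\langle e^{H_{s'}}\rangle\le e^{o(t)}$.

Let $Q$ be the hole of $U_s$ containing~$o$. Then $B(o,b)\subset B(o_Q,2b)\subset B(o,3b)$, and $e^{-H_s}=e^Je^{-H_{s'}}\ge e^{-H_{s'}}$. Averaging over the marker gives
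\[
\EE\bigl[2^{J_Q}-1\bigm|\eta\bigr]\le2\bigl\langle(2^J-1)e^J\bigr\rangle\le2\bigl\langle(2e)^J-1\bigr\rangle .
\]
The average $\langle\cdot\rangle$ depends only on $\eta_{s'}$. Given $\eta_{s'}$, the arrival times are independent and uniform, so $J(w)$ is binomial with parameters $H_{s'}(w)$ and~$\ell/s'$. With $\vartheta:=5\ell/s'\le1$, Jensen's inequality yields
\[
\EE\bigl[\langle(2e)^J\rangle\bigm|\eta_{s'}\bigr]\le\langle e^{\vartheta H_{s'}}\rangle\le\langle e^{H_{s'}}\rangle^\vartheta\le e^{\eps\ell}.
\]
Sum over the at most $k$ holes of $U_{s'}$ and apply Markov's inequality. The last claim follows for $\ell\ge1$, and it is trivial for $\ell<1$.
\end{proof}

Let $\Delta_k$ be the length of the interval $\{s\in[t_0,t_2+1]:1\le Z_s\le k\}$. Define
\[
\cE_k:=\II_\cG\int_{t_1}^{t_2}\II_{\{Z_s\le k\}}\sum_{Q\text{ hole of }U_s}\bigl(1-\nu(R(Q))\bigr)\,\dd s .
\]
Since a hole $Q$ is covered at rate $\nu(R(Q))\le1$, this measures how far the rates are from~$1$.

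\begin{lemma}[The last holes disappear at unit rate]\label{lem:rate}
We have $\EE\Delta_k^3\le C\log^3(2k)$ uniformly in $k\ge1$. For fixed~$k$, $\cE_k\to0$ in~$L^2$.
\end{lemma}
\begin{proof}
A surviving hole has either $J_Q<\ell/2$ or $J_Q\ge\ell/2$. Hence
\[
\PP(1\le Z_s\le k,\ Z_{s+\ell}\ge1)\le Cke^{-c\ell}\bigl[\PP(1\le Z_s\le k)+\PP(1\le Z_{s+\ell}\le k)\bigr]+\negl .
\]
Integrating over $s$ gives
\[
\EE(\Delta_k-\ell)_+\le Cke^{-c\ell}\,\EE\Delta_k+\negl .
\]
Taking $\ell=C\log(2k)$ with $C$ large shows that $\EE\Delta_k\le C\log(2k)$. Integrating the same bound against $\ell\,\dd\ell$ over $[C\log(2k),t]$ gives the third moment.

Now take $s'=s+1$, and condition on $\cF_s$ and the markers. We have $1-\nu(R(Q))\le\nu(\cC_{w_Q}\setminus R(Q))$. With probability $(1-e^{-1})\,\nu(\cC_{w_Q}\setminus R(Q))$, the first new cap containing $w_Q$ arrives by time $s+1$ and misses some point $v\in Q$. Given this, the other new caps all miss $v$ with probability at least~$e^{-1}$. Therefore
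\[
1-\nu(R(Q))\le C\,\PP(Q\text{ survives and }J_Q\ge1\mid\cF_s).
\]
Lemma~\ref{lem:marker} with $j=1$ gives $\EE\cE_k\le Ck^2\eps\,\EE\Delta_k+o(1)\to0$. Since $\cE_k\le k\Delta_k$ is bounded in $L^3$, the convergence holds in~$L^2$.
\end{proof}

For fixed $K\ge1$, splitting the values of $Z_s$ into dyadic ranges and using Lemmas~\ref{lem:several}(c) and~\ref{lem:rate} gives
\begin{equation}\label{eq:dyadic}
\EE\int_{t_1}^{t_2}\II_{\{Z_s\ge1\}}\,\omega_{2\vee\lfloor Z_s/K\rfloor}\,\dd s\le\sum_{1\le j\le2t}\omega_{2^j}\,\EE\Delta_{K2^{j+1}}\to0 .
\end{equation}
Let $\rho_K:=\inf\{s\ge t_1:Z_s\le K\}\wedge t_2$.

\begin{lemma}[The final death process]\label{lem:death}
Assume~\eqref{S'} and fix $K\ge1$ and $\ell>0$. The conditional law of $Z_{\rho_K+\ell}$ given $\cF_{\rho_K}$ converges in probability to the binomial law with parameters $K$ and $e^{-\ell}$.
\end{lemma}
\begin{proof}
We work on~$\cG$. By~\eqref{S'} and the tightness of $\Delta_K$, w.h.p.\ $Z_{t_1}>K$ and $\rho_K+\ell<t_2$. Suppose that $Z_s>K$ and that a new cap leaves fewer than $K$ holes. Then it contains two out of any given $K+1$ holes. It also contains one entire group, out of any given $K$ disjoint groups of $\lfloor Z_s/K\rfloor$ holes. Such caps thus arrive at rate at most $K^2\omega_{2\vee\lfloor Z_s/K\rfloor}$. By~\eqref{eq:dyadic}, $Z_{\rho_K}=K$ w.h.p.

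While $Z_s\le K$, jumps of size at least $2$ occur at rate at most $K^2\omega_2$. The rate of unit jumps differs from $Z_s$ by at most $\sum_Q(1-\nu(R(Q)))+K^3\omega_2$. The time integral of these errors is at most $\cE_K+2K^3\omega_2\Delta_K$, which tends to $0$ in~$L^1$. Let $(P_z)$ be the semigroup of the death chain that jumps from $j$ to $j-1$ at rate~$j$. For any function $g$ on $\{0,\dots,K\}$, Dynkin's formula applied to $(P_{\ell-z}g)(Z_{\rho_K+z})$, $0\le z\le\ell$, gives
\[
\EE\bigl[g(Z_{\rho_K+\ell})\bigm|\cF_{\rho_K}\bigr]-P_\ell g(K)\to0\quad\text{in probability}.\qedhere
\]
\end{proof}

\subsection{The limit law of the cover time}
\begin{proposition}[Fluctuations of the cover time]\label{pro:fluct}
Under~\eqref{S}, $\Var\bar\tau=O(1+\sigma^2)$. Under~\eqref{S'}, the Kolmogorov distance between the laws of $\tau-\EE\bar\tau$ and $G-\EE G+\sigma\cN$ tends to~$0$.
\end{proposition}
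\begin{proof}
\emph{Step 1: the martingale.} Let $I_s:=[s\vee t_1,t_2]$. Adding a cap $x$ at time $s\le t_2$ decreases $\bar\tau$ by $\int_{I_s}\II_{\{x\in R_{s_1}\}}\,\dd s_1$. Let $\Psi_s(x)$ be the conditional expectation of this quantity given~$\cF_s$. By~(P3), $\bar\tau-\EE\bar\tau=-\int\Psi\,\dd\tilde\eta$. Since $\nu(R_s)$ is the rate at which the covering is completed,
\begin{equation}\label{eq:mass}
\int\Psi_s\,\dd\nu=\PP(s\vee t_1<\tau\le t_2\mid\cF_s)\le1 .
\end{equation}
If $\eta'$ branches from $\eta$ at time $s$, the norm of $\Psi_s$ in $L^2(\nu)$ satisfies
\begin{equation}\label{eq:norm}
\|\Psi_s\|^2=\EE\Bigl[\iint_{I_s^2}\nu(R_{s_1}\cap R'_{s_2})\,\dd s_1\dd s_2\Bigm|\cF_s\Bigr].
\end{equation}
The integrand is at most~$1$, so we may assume that the conclusion of Proposition~\ref{pro:sep} holds. Then $U_{s_1}\cup U'_{s_2}$ splits into pairwise remote classes of diameter at most~$b$. When both sets are nonempty, one of three situations occurs.

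(i) There are at least three classes. The integrand is then at most $\omega_{3\vee Z_{s_1}\vee Z'_{s_2}}$. By Lemmas~\ref{lem:several}(c) and~\ref{lem:rate}, the contribution to $\EE\|\Psi_s\|^2$ is at most
\[
\sum_{0\le j\le2t}\omega_{3\vee2^j}\,\EE\Delta_{2^{j+1}}^2=o(q+1/t).
\]

(ii) We have $Z_{s_1}=Z'_{s_2}=1$, and the two holes are remote. The integrand is then at most $q+o(q+1/t)$, by Lemma~\ref{lem:several}(b). Moreover, by~\eqref{eq:mass},
\[
\EE\Bigl[\int_{I_s}\II_{\{Z_{s_1}=1\}}\,\dd s_1\Bigm|\cF_s\Bigr]\le1+\EE\bigl[\cE_1+t\II_{\cG^c}\bigm|\cF_s\bigr],
\]
and the last term tends to $0$ in $L^2$, uniformly in~$s$. The two branches are conditionally independent given $\cF_s$. So the contribution to $\EE\|\Psi_s\|^2$ is at most $q+o(q+1/t)$.

(iii) We have $Z_{s_1},Z'_{s_2}\in\{1,2\}$, and the two sets come within distance $b$ of each other. Call this event $\cD=\cD(s,s_1,s_2)$.

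After integration over $s\in[0,t_2]$, situations (i) and (ii) contribute at most $\sigma^2+o(1+\sigma^2)$.

\emph{Step 2: shared holes.} By symmetry, let $s_1\le s_2$. Put $s^+:=s\vee t_0$, and draw markers for $\eta'$ at time~$s^+$. Condition on them, on all of $\eta$, and on $\eta'$ up to time~$s^+$. If $Z_{s_1}\le2$, at most two holes of $U'_{s^+}$ come within distance $b$ of~$U_{s_1}$. On $\cD$, one of them survives until time~$s_2$. Its marker is hit either fewer than $(s_2-s^+)/2$ times or at least that often. The Poisson bound and Lemma~\ref{lem:marker} therefore give
\[
\PP(\cD)\le Ce^{-c(s_2-s^+)}\bigl[\PP(1\le Z_{s_1}\le2)+\PP(1\le Z_{s_2}\le2)\bigr]+\negl .
\]
For $s\le t_0$ this is negligible, because $s_2-t_0\ge t^{2/3}$. Integrating and using $\EE\Delta_2\le C$, we obtain for every $\ell\ge0$
\begin{equation}\label{eq:shared}
\iiint\PP(\cD)\,\II_{\{s_1\vee s_2\ge s+\ell\}}\,\dd s\,\dd s_1\dd s_2\le Ce^{-c\ell}+o(1).
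\end{equation}
With $\ell=0$, this proves that $\Var\bar\tau=\EE\int_0^{t_2}\|\Psi_s\|^2\,\dd s=O(1+\sigma^2)$.

Now assume~\eqref{S'}. Fix $K\ge3$, write $\rho:=\rho_K$, and restrict the integral to $s<\rho$. If $\cD$ occurs and $s_1\vee s_2\le s+\ell$, then $\rho_2-\ell\le s<\rho$. These triples thus contribute at most $\ell^3\,\PP(\rho_2<\rho+\ell)$. By Lemma~\ref{lem:death}, the upper limit of this probability tends to $0$ as $K\to\infty$. Choosing first $\ell$ and then $K$ large, we conclude that
\begin{equation}\label{eq:stopped}
\EE\int_0^\rho\|\Psi_s\|^2\,\dd s\le\sigma^2+o(1+\sigma^2)+\delta_K,
\end{equation}
where $\delta_K$ does not depend on $d$ and tends to $0$ as $K\to\infty$.

\emph{Step 3: conclusion.} Since $\nu(\bX)=1/q$, we have $\|\Psi_s-q\|^2=\|\Psi_s\|^2-2q\int\Psi_s\,\dd\nu+q$. By~\eqref{eq:mass} and~\eqref{S'},
\[
\EE\int_0^\rho\!\!\int\Psi_s\,\dd\nu\,\dd s\ge t_1\,\PP(t_1<\tau\le t_2)\sim t .
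\]
Together with~\eqref{eq:stopped} and $\rho\le t_2$, this gives
\[
\EE\int_0^\rho\|\Psi_s-q\|^2\,\dd s\le o(1+\sigma^2)+\delta_K .
\]
Also $q(t_2-t_0)=o(\sigma^2)$. By the isometry for compensated Poisson integrals,
\[
\EE[\bar\tau\mid\cF_\rho]-\EE\bar\tau=-q\bigl(\eta_{t_0}(\bX)-t_0/q\bigr)+\xi,\qquad\EE\xi^2\le o(1+\sigma^2)+2\delta_K .
\]
The first term on the right is $\cF_\rho$-measurable. Divided by $\sigma$, it converges in law to~$\cN$.

Let $M_K$ be the maximum of $K$ independent standard exponential variables. By Lemma~\ref{lem:death}, the conditional law of $\bar\tau-\rho$ given $\cF_\rho$ converges to that of~$M_K$. Since $0\le\bar\tau-\rho\le\Delta_K$ is bounded in $L^3$, the conditional mean converges too. Hence $\bar\tau-\EE[\bar\tau\mid\cF_\rho]$ converges in law to $M_K-\EE M_K$, and it is asymptotically independent of~$\cF_\rho$. Finally, $\tau=\bar\tau$ w.h.p., and $M_K-\EE M_K\Rightarrow G-\EE G$ as $K\to\infty$. Divide by $1+\sigma$, pass to subsequences along which $\sigma$ converges in $[0,\infty]$, and let $K\to\infty$. The limit laws are continuous, so the Kolmogorov distance tends to~$0$.
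\end{proof}

\subsection{Changing the radius}\label{sec:radius}
In~\eqref{eq:cover} the radius depends on~$y$. We must therefore show that the law of $\tau$ varies slowly with the radius. For a nonempty compact set $U\subset S$, put
\[
V(\psi):=\mu\{x:\dist(x,u)<\psi\text{ for all }u\in U\},\qquad g_U(\psi):=V(\psi)/p(\psi).
\]

\begin{lemma}[Intersections of caps]\label{lem:radius}
Let $\ph_0<\ph_1<\ph_2<\frac\pi2$ satisfy $p(\ph_1)=e^\delta p(\ph_0)$ and $p(\ph_2)=2p(\ph_1)$. Then
\[
0\le g_U(\ph_1)-g_U(\ph_0)\le\delta\min\bigl(1-g_U(\ph_0),\,3g_U(\ph_2)\bigr).
\]
\end{lemma}
\begin{proof}
The set defining $V(\ph_1)$ contains the $(\ph_1-\ph_0)$-neighborhood of the set defining $V(\ph_0)$. Write $V(\ph_0)=p(\psi)$ with $\psi\le\ph_0$; we may assume $\psi>0$. The spherical isoperimetric inequality and the log-concavity of $p$ give $V(\ph_1)\ge p(\psi+\ph_1-\ph_0)\ge e^\delta V(\ph_0)$. This is the lower bound.

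The function $\max_{u\in U}\dist(\cdot,u)$ has gradient of norm $1$ almost everywhere. By the coarea formula, $V'(\psi)$ is the normalized perimeter of the set defining $V(\psi)$, for almost every~$\psi$. For $\psi<\frac\pi2$, these sets are spherically convex, nested, and contained in a cap of radius~$\psi$. Perimeter is monotone under inclusion of such sets, by Crofton's formula. So $V'\le p'$ and $V$ is convex.

The first property gives $g_U(\ph_1)-g_U(\ph_0)\le(1-e^{-\delta})(1-g_U(\ph_0))$. The second, with the log-concavity of $p$, gives
\[
V(\ph_1)-V(\ph_0)\le\frac{\ph_1-\ph_0}{\ph_2-\ph_1}\,V(\ph_2)\le\frac\delta{\log2}\,V(\ph_2).
\]
Divide by $p(\ph_1)$ to conclude.
\end{proof}

\begin{proposition}[Stability in the radius]\label{pro:radius}
Let $\tau_0,\tau_1$ be the cover times for single radii $\ph_0<\ph_1$ with $a(\ph_0)\to0$, and let $t:=\med\tau_0$. Suppose that $\delta:=\log\frac{p(\ph_1)}{p(\ph_0)}=O\bigl(\frac{1+\sigma}t\bigr)$. Then both cover times satisfy~\eqref{S'}, and the Kolmogorov distance between their laws tends to~$0$.
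\end{proposition}
\begin{proof}
By Proposition~\ref{pro:location}, this choice of $t$ is admissible. Note that $1+\sigma=O(\sqrt t)$. For $\theta\in[0,1]$, let $\tau_\theta$ be the cover time when $\varpi$ gives mass $1-\theta$ to $\ph_0$ and mass $\theta$ to~$\ph_1$. Comparing the intensities of the centers shows that $\tau_\theta$ is stochastically smaller than $e^\delta\tau_0$. So~\eqref{S} holds for every choice of $\theta=\theta(d)$, and the preceding estimates are uniform in~$\theta$. By~(P2),
\[
\frac{\dd}{\dd\theta}\EE\bar\tau_\theta=-\int_{t_1}^{t_2}s\,\EE\bigl[g_{U_s}(\ph_1)-g_{U_s}(\ph_0);\ U_s\ne\emptyset\bigr]\,\dd s .
\]
We apply Lemma~\ref{lem:radius} on~$\cG$. If $Z_s=1$, the difference is at most $\delta(1-\nu(R_s)+\delta)$, because $\nu(R_s)$ lies between $g_{U_s}(\ph_0)$ and $g_{U_s}(\ph_1)$. If $Z_s\ge2$, it is at most $3\delta\omega_{Z_s}$. By Lemma~\ref{lem:rate} and~\eqref{eq:dyadic}, the derivative is $o(t\delta)$. Hence
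\[
\EE\bar\tau_1=\EE\bar\tau_0+o(1+\sigma).
\]
The variance bound of Proposition~\ref{pro:fluct} gives $\EE\bar\tau_0=t+O(1+\sigma)$. Chebyshev's inequality then yields~\eqref{S'} for both radii, and the second part of Proposition~\ref{pro:fluct} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t:=\med T$, so that $t\sim(m-1)L$ by Theorem~\ref{thm:regimes}. Let $\tau$ be the cover time for the radius~$\ph_t$. Then $q=t/N$, so the two definitions of $\sigma$ are asymptotically equivalent. By Lemma~\ref{lem:critical}, $T$ has no atom in $(0,N/2)$, so $\PP(\tau\le t)=\PP(T<t)=\frac12$.

Fix $z\in\RR$ and let $y:=t+z(1+\sigma)$. Proposition~\ref{pro:radius} applies to the radii $\ph_y$ and $\ph_t$, taken in increasing order. With~\eqref{eq:cover}, it gives
\[
\PP(T<y)=\PP(\tau\le y)+o(1).
\]
Since $t$ is the median of $\tau$, the variance bound of Proposition~\ref{pro:fluct} shows that~\eqref{S'} holds. The second part of that proposition then yields the three limits.

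For the last assertion, use~\eqref{eq:L} and pass to subsequences. If $N\ge m^3$, then $L=O(\log N)$ and $\sigma\to0$. If $m^{3/2}\le N\le m^3$, then $L\sim\frac12\log\log m$. If $N\le m^{3/2}$, then $\sigma\to\infty$.
\end{proof}

\section{The explicit centering}\label{sec:explicit}
When $m\ll L$, most local minima of $h$ near the optimal level lie in distinct holes. Their mean number then identifies the centering.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $t:=(m-1)L$. Since $m\ll L$, we have $m^2\ll t$ and $\sigma\to0$, and we are in case~(II). By~\eqref{eq:cap}, $(\log\cM)'(y)=-1+o(1)$ uniformly for $y\asymp t$. By~\eqref{eq:logM}, for each fixed $\beta\in(0,1]$ there is $y_\beta\sim t$ with $\cM(y_\beta)=\beta$, and $y_\beta=y_1-\log\beta+o(1)$. We claim that
\begin{equation}\label{eq:claim}
\beta(1-\beta)-o(1)\le\PP(T\ge y_\beta)\le\beta+o(1).
\end{equation}
By Theorem~\ref{thm:main}, $T-t'\Rightarrow G$ for some sequence~$t'$. If $\zeta\in[-\infty,\infty]$ is a limit point of $y_1-t'$, then~\eqref{eq:claim} gives $\beta(1-\beta)\le1-\exp(-\beta e^{-\zeta})\le\beta$ for all~$\beta$. Letting $\beta\to0$ shows that $\zeta=0$. Thus $-\log\cM(T)=T-y_1+o_\PP(1)\Rightarrow G$, which is the statement of the theorem.

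It remains to prove~\eqref{eq:claim}. By Lemma~\ref{lem:critical}, the mean number of local minima with level in $[y_\beta,2t]$ is $\beta+o(1)$. Since $T\le2t$ w.h.p., the upper bound follows. For the lower bound, it suffices to show that on average at most $\beta^2+o(1)$ of these local minima $v$ admit a point $u\in S$ with $h(u)<h(v)$.

By the Mecke formula, given a local minimum $v$ of level $y$, the remaining points form a Poisson process outside the cap with center $v$ and radius $\ph:=\ph_y$. Let $U^\circ\subset S$ be the set left uncovered by the caps of radius $\ph$ around these points. Every $u$ with $h(u)<h(v)$ belongs to~$U^\circ$. Put $a:=a(\ph)$, choose $\eps$ with $m/t\ll\eps\ll t^{-1/2}$, and distinguish three ranges of $\theta:=\dist(u,v)$.

\emph{The range $\theta\ge Aa$.} Filling the empty cap with an independent Poisson process turns $U^\circ$ into a copy of~$U_y$. A given point $u\in U^\circ$ stays uncovered with probability $\exp(-y\nu(\cC_u\cap\cC_v))$. So $U^\circ$ has a point with $\theta>\sqrt a$ with probability at most $(1+o(1))\PP(T\ge y)\le\beta+o(1)$. By~\eqref{eq:union}, it has a point with $Aa\le\theta\le\sqrt a$ with probability at most $e^{y/8}e^{t/2-y+o(t)}\to0$.

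\emph{The range $\eps a\le\theta\le Aa$.} Consider the Poisson points $x=v\cos\psi+z\sin\psi$ with $\ph\le\psi\le\ph+\eps a/\sqrt d$. By~\eqref{eq:cap}, their mean number is $(1+o(1))\eps y\gg m$. Their directions $z$ are independent and uniform on~$\bS^d$. Write $u=v\cos\theta+n\sin\theta$, where $n\in S$ is orthogonal to~$v$. If $\langle z,n\rangle\ge0$, then
\begin{align*}
\langle x,u\rangle-\cos\ph&\ge\sin\psi\Bigl(\langle z,n\rangle\sin\theta-\frac{\eps a}{\sqrt d}-\frac{\theta^2}{2a\sqrt d}\Bigr)\\
&\ge\frac{\theta\sin\psi}{2\sqrt d}\bigl(\sqrt d\,\langle z,n\rangle-2-A\bigr).
\end{align*}
The sets $\{z:\sqrt d\,\langle z,n\rangle>2+A\}$ have probability at least $c$, and they form a class of VC dimension at most~$m$. For such a class, the empirical measure of $k$ points has uniform error at most $C\sqrt{m/k}$ in mean~\cite[Section~8.3]{Ver}. So w.h.p.\ each of these sets contains one of the directions~$z$. Then $U^\circ$ has no point in this range.

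\emph{The range $\theta\le\eps a$.} Suppose that $h(u)<h(v)$. Since $h$ is sublinear, $h\le h(v)/\cos(\eps a)$ on the arc from $v$ to~$u$. By~\eqref{eq:cap}, the level on this arc is at least $y-O(\eps^2t)\ge y_\beta-1$.

We now use Morse theory for maxima of finitely many smooth functions~\cite{APS}. Almost surely, as $r>0$ increases, the set $\{h\le r\}$ changes homotopy type only at critical values, by the attachment of one cell whose dimension is the index. In particular, components merge only at critical points of index~$1$, and only two at a time. At each merger, pair the critical point with the higher of the minima of the two components. Every local minimum $v$ as above is then paired with its own critical point of index~$1$, whose level lies in $[y_\beta-1,2t]$. By Lemma~\ref{lem:critical}, the mean number of such critical points is $O(m^2/t)\to0$.

The three ranges together contribute at most $\beta^2+o(1)$, which proves~\eqref{eq:claim}.
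\end{proof}

\begin{remark}[Constants for fixed $m$]
Let $m$ be fixed and $\La_*:=-\log a(\arccos\hmin)$. By~\eqref{eq:cap}, Theorem~\ref{thm:explicit} reads
\[
T-(m-1)(\La_*+\log\La_*)-\log B_m\Longrightarrow G,\qquad B_m:=\frac{2(\pi/2)^{(m-1)/2}(m-1)^{m-1}}{(m-1)!}.
\]
This agrees with Janson's formula for the Rayleigh radii that appear in~\cite{CD}. The constants printed in the arXiv version of~\cite{CD} differ from ours at two places. The intensity of the caps there carries an extra factor $m\kappa_m$, and Janson's constant for Rayleigh radii should evaluate to $\pi^{(m-2)/2}\Gamma(\frac m2)/(m-1)!$.
\end{remark}

\end{document}
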